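\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{New Upper Bounds on the Minimum Weight of Ternary Self-Dual Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum weight $d$ of a ternary self-dual code of length $n$ is at
most $3[n/12]+3$, and the best known asymptotic bound is
$d\le(0.2466\ldots+o(1))n$.
We prove that $d\le 6\lceil(9n+20)/224\rceil$ for every $n$, and that
$d<0.2374n$ for all large $n$.
Both bounds come from the codewords of nearly full weight, which force
the coefficients in Gleason's theorem to alternate in sign.
\end{abstract}

\section{Introduction}
\label{Sec:1}
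Two questions have guided the study of self-dual codes: what are the
codes of a given length, and how large can their minimum weight be
(see~\cite{RS})?
Over $\FF_3$, the first question was answered for length $24$ by
Harada and Munemasa~\cite{HM}.
This paper is about the second question, for arbitrary length.

Throughout, a {\em code} of length $n$ is a subspace $C$ of $\FF_3^n$,
and $C^\perp$ is its dual for the standard inner product.
We call $C$ {\em self-orthogonal} if $C\subseteq C^\perp$, and
{\em self-dual} if equality holds.
The lengths of self-dual codes are the multiples of $4$, and all
weights in such a code are multiples of $3$.
Mallows and Sloane~\cite{MS} proved that the minimum weight $d$ of a
self-dual code satisfies
\begin{equation}\label{Eq:MS}
d\le 3[n/12]+3.
\end{equation}
The code is {\em extremal} if $d=3[n/12]+3$, and {\em near-extremal} if
$d=3[n/12]$.

Mallows, Odlyzko and Sloane~\cite{MOS} showed that the difference
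between the two sides of (\ref{Eq:MS}) tends to infinity.
Explicit lengths beyond which extremal and near-extremal codes cannot
exist were found by Zhang~\cite{Zhang} and by Han and Kim~\cite{HK},
respectively.
Following work of Krasikov and Litsyn~\cite{KL} on binary codes,
Rains~\cite{R03} obtained
\[
\limsup_{n\to\infty}\frac dn\le\frac{2-2^{1/3}}{3}=0.24669\ldots .
\]
To our knowledge this is the best asymptotic bound in the literature,
and no bound with slope less than $1/4$ has been given that holds at
every length.
These arguments work with the codewords of small weight.
By bringing in the codewords of nearly full weight, we prove the
following.

\begin{thm}\label{thm:all}
Every ternary self-dual $[n,n/2,d]$ code satisfies
\[
d\le 6\left\lceil\frac{9n+20}{224}\right\rceil .
\]
\end{thm}

\begin{thm}\label{thm:asy}
As $n\to\infty$, ternary self-dual $[n,n/2,d]$ codes satisfy
\[
\limsup\frac dn\le\frac{389}{1639}=0.23733\ldots .
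\]
\end{thm}

The slope in Theorem~\ref{thm:all} is $27/112=0.24107\ldots$, which is
already below the constant of Rains.
The gain over $1/4$ in Theorem~\ref{thm:asy} is $3.8$ times that
of~\cite{R03}.
We do not determine the true asymptotic value; the lower bound remains
the Gilbert--Varshamov constant $0.159\ldots$~\cite{PP}.
Nor do we decide the existence of extremal codes at small open lengths
such as $68$, $76$, $80$ and $84$.

Several earlier ideas lead to the proofs.
A self-dual code of length $24$ with $A_i$ codewords of weight $i$ has
$A_{24}=48-21A_3+A_6$, a relation used in the last section
of~\cite{HM}.
This number is one of the coefficients in Gleason's theorem, and
Section~\ref{Sec:Top} extends that observation to all lengths and
to most of the coefficients.
For extremal weight enumerators, negative terms of high weight have
long been known, for instance at length $72$ (see~\cite{RS}, and also
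\cite{Miezaki} for the nonexistence of extremal codes).
The plan of computing one Gleason coefficient in two ways comes from
the shadow bounds of Conway and Sloane~\cite{CS} and Rains~\cite{R98};
here the code serves as its own shadow.
A related sign condition for Hermitian self-dual codes over $\FF_4$ is
due to Kalra and Prakash~\cite{KP}.

The proofs need no computer search.
The only numerical input is the value of a few elementary expressions,
all of which are displayed.

\section{Preliminaries}
\label{Sec:Pre}

We write $n=4N$ and $\omega=e^{2\pi i/3}$.
The coefficient of $x^k$ in a power series $H$ is denoted by $[x^k]H$.
The notation $H\succeq H'$ means that no coefficient of $H-H'$ is
negative.

Let $\cG_n$ be the space of real homogeneous polynomials $V(x,y)$ of
degree $n$ which are invariant under the two substitutions
\begin{equation}\label{Eq:sub}
(x,y)\mapsto\Big(\frac{x+2y}{\sqrt3},\frac{x-y}{\sqrt3}\Big),
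\qquad (x,y)\mapsto(x,\omega y).
\end{equation}
It contains the weight enumerator $W=\sum_iA_ix^{n-i}y^i$ of every
self-dual code of length $n$.

\begin{lem}[Gleason; see {\cite[Chapter 19]{MacS}}]\label{Lem:Gleason}
Put $f=x^4+8xy^3$ and $g=y^3(x^3-y^3)^3$.
Every $V\in\cG_n$ can be written uniquely as
\[
V=\sum_{0\le j\le N/3}a_j(V)\,f^{N-3j}g^j .
\]
\end{lem}

\begin{lem}[B\"urmann--Lagrange]\label{Lem:BL}
Let $z(x)$ be a power series with $z(0)=0$ and $z'(0)\ne0$, and let
$H(x)=\sum_{k\ge0}h_kz(x)^k$. Then
\[
h_k=[x^k]\,H(x)\frac{xz'(x)}{z(x)}\Big(\frac{x}{z(x)}\Big)^k .
\]
If $k\ge1$, then also $h_k=\frac1k[x^{k-1}]\,H'(x)(x/z(x))^k$.
\end{lem}

For $V\in\cG_n$ we regard $V(1,y)$ as a polynomial in $t=y^3$ and
denote it by $V(t)$.
Thus $f(t)=1+8t$ and $g(t)=t(1-t)^3$.
The next lemma is the usual computation of~\cite{MS}.

\begin{lem}\label{Lem:Low}
Let $W$ be the weight enumerator of a self-dual $[n,n/2,d]$ code.
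Suppose that $1\le j\le N/3$ and $3j<d$, and put $k=N-3j$. Then
\[
a_j(W)=-\frac{8N}{j}\,I(j,k),\qquad
I(j,k)=[t^{j-1}](1+8t)^{-k-1}(1-t)^{-3j}.
\]
\end{lem}
\begin{proof}
We have $\sum_ia_i(W)(g/f^3)^i=W(t)f^{-N}\equiv(1+8t)^{-N}
\pmod{t^{j+1}}$.
Apply the second formula of Lemma~\ref{Lem:BL} with $z=g/f^3$.
\end{proof}

\section{Codewords of large weight}
\label{Sec:Top}

In this section we read the Gleason coefficients from the other end of
the weight enumerator.
For $V\in\cG_n$ and $k=N-3j$, put
\[
u_k(V)=(-1)^ja_j(V),
\]
and let $u_k(V)=0$ for all other integers $k$.
Set
\[
s=x^3,\qquad \zeta=\frac{x(8+s)}{1-s}.
\]
Since $f(x,1)=x(8+s)$ and $g(x,1)=-(1-s)^3$, Lemma~\ref{Lem:Gleason}
becomes
\begin{equation}\label{Eq:zeta}
V(x,1)(1-s)^{-N}=\sum_ku_k(V)\,\zeta^k .
\end{equation}
We have $x\zeta'/\zeta=(8+20s-s^2)/((8+s)(1-s))$.
Hence Lemma~\ref{Lem:BL} gives
\begin{equation}\label{Eq:uk}
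u_k(V)=[x^k]\,V(x,1)K_k(x^3),\qquad
K_k(s)=\frac{8+20s-s^2}{(8+s)^{k+1}(1-s)^{N-k+1}} .
\end{equation}
For a weight enumerator, the right side involves only the numbers of
codewords with at most $k$ zero coordinates.

\begin{lem}\label{Lem:K}
Let $k\ge0$ and $\nu_k=N-k-(k+1)/8$.
If $\nu_k\ge0$, then $K_k\succeq0$ and $K_k'\succeq\nu_kK_k$.
\end{lem}
\begin{proof}
Write $K_k=BL$, where
\[
B=\frac{8+20s-s^2}{1-s}=8+28s+27s^2+27s^3+\cdots,\qquad
L=\frac{1}{(8+s)^{k+1}(1-s)^{N-k}} .
\]
Every coefficient of $1/(8+s)$ is at most $1/8$, so
\[
\frac{L'}{L}=\frac{N-k}{1-s}-\frac{k+1}{8+s}
\succeq\frac{\nu_k}{1-s}\succeq\nu_k\ge0 .
\]
Integrating and exponentiating, we get $L\succeq0$, and then
$L'\succeq\nu_kL$.
Both assertions follow, because $B\succeq0$ and $B'\succeq0$.
\end{proof}

\begin{prop}\label{Prop:Sign}
Let $V\in\cG_n$ and $V\succeq0$.
Then $(-1)^ja_j(V)\ge0$ whenever $N/27<j\le N/3$.
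\end{prop}
\begin{proof}
For $k=N-3j$ we have $8\nu_k=27j-N-1\ge0$.
Use (\ref{Eq:uk}) and Lemma~\ref{Lem:K}.
\end{proof}

This is all that Theorem~\ref{thm:all} requires.
For Theorem~\ref{thm:asy} we also need to compare consecutive
coefficients.

\begin{prop}\label{Prop:Growth}
Let $V\in\cG_n$ and $V\succeq0$.
If $k+3\le N/9$, then
\[
0\le u_k(V)\le26\,u_{k+3}(V).
\]
\end{prop}
\begin{proof}
By (\ref{Eq:uk}) and Lemma~\ref{Lem:K}, both numbers are nonnegative.
So we may assume $k\ge0$.
Write $K_k=\sum_l\kappa_ls^l$ and $K_{k+3}=\sum_l\tilde\kappa_ls^l$.
As $N\ge9(k+3)$ and $(k+4)/8\le(k+3)/6$, we have
$\nu_{k+3}\ge23(k+3)/3$.
Lemma~\ref{Lem:K} gives
$(l+1)\tilde\kappa_{l+1}\ge\nu_{k+3}\tilde\kappa_l$, and so
\[
\tilde\kappa_{l+1}\ge23\,\tilde\kappa_l\qquad(0\le l\le k/3).
\]
Now $K_k=qK_{k+3}$, where $q(s)=(8+s)^3(1-s)^{-3}\succeq0$.
Therefore, for $0\le l\le k/3$,
\[
\kappa_l\le q(1/23)\,\tilde\kappa_l
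\le\frac1{23}\Big(\frac{185}{22}\Big)^3\tilde\kappa_{l+1}
\le26\,\tilde\kappa_{l+1}.
\]
With $V_i=[x^i]V(x,1)\ge0$, formula (\ref{Eq:uk}) yields
\[
u_k(V)=\sum_{l\le k/3}\kappa_lV_{k-3l}
\le26\sum_{l\le k/3}\tilde\kappa_{l+1}V_{k-3l}\le26\,u_{k+3}(V).
\qedhere
\]
\end{proof}

\section{Self-dual codes of every length}
\label{Sec:All}

In this section we prove Theorem~\ref{thm:all} by showing that
Lemma~\ref{Lem:Low} and Proposition~\ref{Prop:Sign} demand opposite
signs.

\begin{lem}\label{Lem:I}
If $k\ge0$ and $j\ge9k+5$, then $I(j,k)>0$.
\end{lem}
\begin{proof}
The number $I(j,k)$ is the residue at $t=0$ of
$t^{-j}(1+8t)^{-k-1}(1-t)^{-3j}$.
The other poles are $t=1$ and $t=-1/8$, and the three residues have sum
zero.
Substituting $t=1-u$ and $t=(v-1)/8$, we obtain
$I(j,k)=P-(-1)^jQ$, where
\begin{align*}
P&=[u^{3j-1}](1-u)^{-j}(9-8u)^{-k-1},\\
Q&=\frac18\Big(\frac{4096}{729}\Big)^j[v^k](1-v)^{-j}(1-v/9)^{-3j}.
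\end{align*}
Both are positive, and it suffices to show that $P>Q$.

We first bound $P$ from below.
Let $H_e=(1-u)^{-j}(9-8u)^{-e}$.
Fix $e$ with $1\le e\le k+1$, and write $H_e=\sum_ip_iu^i$. Then
\[
(1-u)\frac{H_e'}{H_e}=j+e\Big(1-\frac1{9-8u}\Big)\preceq j+\frac{8e}9 .
\]
Multiply by $H_e$ and compare the coefficients of $u^{3j-2}$.
Since $e\le(j+4)/9$, this gives
\[
(3j-1)p_{3j-1}\le\Big(4j-2+\frac{8e}9\Big)p_{3j-2}
\le\frac{332}{243}(3j-1)p_{3j-2}.
\]
It follows that
\[
[u^{3j-1}]H_{e-1}=9p_{3j-1}-8p_{3j-2}\le\frac{261}{83}\,p_{3j-1}
\le3.15\,[u^{3j-1}]H_e .
\]
Moreover $[u^{3j-1}]H_0=\binom{4j-2}{j-1}\ge\frac3{16}\binom{4j}{j}$.
We use the standard estimates \cite[Chapter 10, Lemma 7]{MacS}
\[
\binom{4j}{j}\ge\frac{(256/27)^j}{\sqrt{6j}},\qquad
\binom{13k}{k}\le\frac{(13^{13}/12^{12})^k}{\sqrt{24\pi k/13}}
\le\frac{34^k}{2.4\sqrt k}\quad(k\ge1).
\]
The first one gives
\[
P\ge\frac3{16}\cdot\frac{(256/27)^j}{3.15^{k+1}\sqrt{6j}} .
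\]

Next, $(1-v/9)^{-3j}\preceq(1-v)^{-j/3}$, as is seen by comparing the
logarithms of the two series. Hence
\[
Q\le\frac18\Big(\frac{4096}{729}\Big)^jT(j,k),\qquad
T(j,k)=\prod_{i=0}^{k-1}\frac{4j/3+i}{i+1},
\]
and therefore
\[
\frac PQ\ge R(j,k)=\frac{1.5\,(27/16)^j}{3.15^{k+1}\sqrt{6j}\;T(j,k)} .
\]
When $j\ge9k+5$ is replaced by $j+1$, the denominator is multiplied by
at most $(1+1/j)^{k+1/2}\le e^{1/9}\sqrt{6/5}<27/16$.
So it is enough to treat $j=9k+5$.

We have $R(5,0)>1.18$.
For $k\ge1$ and $j=9k+5$,
\[
T(j,k)=\binom{13k}{k}\prod_{i=0}^{k-1}\frac{12k+20/3+i}{12k+1+i}
\le e^{17/36}\binom{13k}{k}\le\frac{1.61\cdot34^k}{2.4\sqrt k},
\]
and $\sqrt{6j}\le\sqrt{84k}\le9.17\sqrt k$.
Since $(27/16)^5>13.68$ and $(27/16)^9>110>3.15\cdot34$, we conclude
that
\[
R(9k+5,k)\ge\frac{1.5\cdot13.68\cdot2.4}{3.15\cdot9.17\cdot1.61}>1.05 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
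Let $j=2\lceil(9n+20)/224\rceil$.
This is the least even integer with $28j\ge9N+5$.
Suppose that $d>3j$, and let $W$ be the weight enumerator of the code.
By (\ref{Eq:MS}), we have $k=N-3j\ge0$.
The inequality $28j\ge9N+5$ says exactly that $j\ge9k+5$.
Thus $a_j(W)<0$ by Lemmas~\ref{Lem:Low} and~\ref{Lem:I}.
But $j$ is even and $j>N/27$, so $a_j(W)\ge0$ by
Proposition~\ref{Prop:Sign}.
This contradiction shows that $d\le3j$.
\end{proof}

Table~\ref{Table:cmp} compares the two bounds at some lengths.
Theorem~\ref{thm:all} is attained by the symmetry codes of lengths
$12$, $36$ and $60$~\cite{Pless}.
It is strictly stronger than (\ref{Eq:MS}) for the first time at
$n=72$, and for every $n\ge600$.

\begin{table}[htb]
\caption{Upper bounds on the minimum weight}
\label{Table:cmp}
\begin{center}
{\footnotesize
\begin{tabular}{l|rrrrrrrr}
\noalign{\hrule height0.8pt}
$n$ & 60 & 72 & 240 & 396 & 600 & 1200 & 2400 & 12000\\
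\hline
Bound (\ref{Eq:MS}) & 18 & 21 & 63 & 102 & 153 & 303 & 603 & 3003\\
Theorem~\ref{thm:all} & 18 & 18 & 60 & 96 & 150 & 294 & 582 & 2898\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

\section{Self-dual codes of large length}
\label{Sec:Asy}

In this section we prove Theorem~\ref{thm:asy}.
We subtract a fixed element $E$ of $\cG_n$ from the weight enumerator
$W$.
By Proposition~\ref{Prop:Growth}, the last Gleason coefficients of
$W-E$ can be neglected, and the maximum principle then limits the growth
of $W-E$ along the positive real axis.
A large minimum weight forces faster growth.

Put
\[
E=x^n+3^{-n/2}\sum_{e=0}^2(x+2\omega^ey)^n .
\]
The first substitution in (\ref{Eq:sub}) interchanges $x$ and
$(x+2y)/\sqrt3$, and sends $x+2\omega^{\pm1}y$ to
$\pm i(x+2\omega^{\mp1}y)$.
Hence $E\in\cG_n$, as $4\mid n$.
Also $E\succeq0$, since
\[
E(t)=1+M(t),\qquad M(t)=3^{1-n/2}\sum_{l\ge0}\binom n{3l}8^lt^l .
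\]

We fix the constants
\begin{gather*}
\alpha=0.08038,\qquad\beta=\tfrac14-3\alpha=0.00886,\qquad
\lambda=2.4\cdot10^{-6},\\
x_0=0.018,\qquad y_0=0.1556,\qquad r=y_0^3 .
\end{gather*}
For the rest of the section,
\[
j=[\alpha n],\qquad k=N-3j=\beta n+O(1),\qquad\gamma=\lambda n,
\]
and $n$ is so large that $0\le k\le N/9$.
All error terms are independent of the code.
Define
\begin{align*}
J(t)&=\frac{f(t)^3}{g(t)}=\frac{(1+8t)^3}{t(1-t)^3}
=\sum_{l\ge-1}b_lt^l=\frac1t+27+270t+\cdots,\\
\Psi(t)&=f(t)^kg(t)^je^{\gamma J(t)}
=t^j(1-t)^{3j}(1+8t)^ke^{\gamma J(t)} .
\end{align*}
All the $b_l$ are positive.
For fixed $y$ with $0<y<1$,
\begin{equation}\label{Eq:rates}
M(y^3)=(1+o(1))e^{n\mu(y)},\qquad\Psi(y^3)=e^{n\psi(y)+O(1)},
\end{equation}
where
\begin{align*}
\mu(y)&=\log\frac{1+2y}{\sqrt3},\\
\psi(y)&=3\alpha\log y+3\alpha\log(1-y^3)+\beta\log(1+8y^3)
+\lambda J(y^3).
\end{align*}
The numerical values that we need are collected in
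Table~\ref{Table:num}, in which
\begin{align*}
\sigma&=\sum_{l\ge-1}l^2b_lr^l=rJ'(r)+r^2J''(r),\\
\eta_1&=3\alpha r-\frac{8\beta r}{1-64r^2}-\lambda\sigma,\\
\eta_2&=\log\frac{2+x_0}{\sqrt3}-\beta\log(8x_0)
-3\alpha\log(1-x_0^3)+\lambda\zeta(x_0)^3 .
\end{align*}

\begin{table}[htb]
\caption{Numerical values}
\label{Table:num}
\begin{center}
{\footnotesize
\begin{tabular}{c|l||c|l}
\noalign{\hrule height0.8pt}
$r$ & $0.003767287616$ & $\eta_2$ & $0.16997\ldots$\\
$J(r)$ & $293.477\ldots$ & $\psi(y_0)$ & $-0.44857\ldots$\\
$rJ'(r)$ & $-264.390\ldots$ & $\mu(y_0)$ & $-0.27836\ldots$\\
$\sigma$ & $266.532\ldots$ & $y_0\psi'(y_0)$ & $0.23727\ldots$\\
$\eta_1$ & $1.49\ldots\times10^{-6}$ & $y_0\mu'(y_0)$ &
$389/1639=0.23733\ldots$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

\begin{lem}\label{Lem:Psi}
If $n$ is large, then $|\Psi(t)|\ge\Psi(r)$ on the circle $|t|=r$.
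\end{lem}
\begin{proof}
Let $t=re^{i\theta}$ and $c=1-\cos\theta\in[0,2]$.
Then $|1-t|^2=(1-r)^2+2rc$ and $|1+8t|^2=(1+8r)^2-16rc$.
The logarithms of these are concave in $c$, so
\begin{align*}
\log\frac{|1-t|}{1-r}&\ge\frac c2\log\frac{1+r}{1-r}\ge cr,\\
\log\frac{|1+8t|}{1+8r}&\ge\frac c2\log\frac{1-8r}{1+8r}
\ge-\frac{8cr}{1-64r^2}.
\end{align*}
From $1-\cos l\theta\le l^2c$ we get $\re J(t)-J(r)\ge-c\sigma$.
Altogether,
\[
\log\frac{|\Psi(t)|}{\Psi(r)}
\ge c\Big(3jr-\frac{8kr}{1-64r^2}-\gamma\sigma\Big).
\]
The expression in parentheses is $\eta_1n+O(1)$, and $\eta_1>0$.
\end{proof}

For $V\in\cG_n$, define a Laurent series, convergent for all $z\ne0$, by
\[
h_V(z)=e^{\gamma z}\sum_lu_{k+3l}(V)z^l=\sum_lw_l(V)z^l .
\]
Since $u_{k+3l}(V)=(-1)^{j-l}a_{j-l}(V)$, Lemma~\ref{Lem:Gleason} gives
\begin{equation}\label{Eq:h}
V(t)=(-1)^j\,\Psi(t)\,h_V(-J(t)).
\end{equation}

\begin{lem}\label{Lem:w}
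\begin{itemize}
\item[\rm(i)] If $V\in\cG_n$ and $V\succeq0$, then
$0\le w_{-l}(V)\le26^lw_0(V)$ for all $l\ge0$.
\item[\rm(ii)] If $n$ is large, then $w_0(E)\Psi(r)\le M(r)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $w_{-l}(V)=\sum_{i\ge0}u_{k-3l-3i}(V)\gamma^i/i!$.
As $k\le N/9$, part (i) follows by applying
Proposition~\ref{Prop:Growth} to each term.

By (\ref{Eq:zeta}), $w_0(E)$ is the coefficient of $\zeta^k$ in
$e^{\gamma\zeta^3}E(x,1)(1-s)^{-N}$.
Thus Lemma~\ref{Lem:BL} gives
\[
w_0(E)=[x^k]\,E(x,1)K_k(x^3)e^{\gamma\zeta(x)^3}.
\]
The three factors converge for $|x|<1$ and have nonnegative
coefficients, so
\[
w_0(E)\le x_0^{-k}E(x_0,1)K_k(x_0^3)e^{\gamma\zeta(x_0)^3}.
\]
Since $E(x_0,1)\le4((2+x_0)/\sqrt3)^n$ and
$K_k(x_0^3)=O(8^{-k}(1-x_0^3)^{-3j})$, this is at most
$e^{\eta_2n+O(1)}$.
By Table~\ref{Table:num},
$\eta_2+\psi(y_0)<-0.2785<\mu(y_0)$.
Now (ii) follows from (\ref{Eq:rates}).
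\end{proof}

Let $W$ be the weight enumerator of a self-dual code of length $n$, and
put
\[
G(t)=W(t)-1,\qquad F=W-E,\qquad U(t)=G(t)+M(t).
\]
Then $F(t)=G(t)-M(t)$, and so $|F(t)|\le U(|t|)$.

\begin{prop}\label{Prop:Max}
If $n$ is large and $r<r'\le0.0038$, then
\[
\frac{|F(r')|}{\Psi(r')}\le3\,\frac{U(r)}{\Psi(r)} .
\]
\end{prop}
\begin{proof}
Put $\rho=0.0038$. For $0<|t|\le\rho$ we have
\[
|J(t)|\ge\frac{(1-8\rho)^3}{\rho(1+\rho)^3}>130 .
\]
Moreover $J$ is injective on this punctured disc.
Indeed, for distinct points $t,t'$ of it,
\[
\Big|\frac{J(t)-J(t')}{t-t'}\Big|
\ge\frac1{\rho^2}-\sum_{l\ge1}lb_l\rho^{l-1}=-J'(\rho)
=\frac{J(\rho)(1-20\rho-8\rho^2)}{\rho(1-\rho)(1+8\rho)}>0 .
\]
Let $\Gamma$ be the image of the circle $|t|=r$ under $-J$, and let
$z'=-J(r')$.
On the disc $|t|\le r$, the function $-J$ has a single simple pole and
takes neither of the values $0$ and $z'$.
By the argument principle, $\Gamma$ has winding number $-1$ about each
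of these two points.
Hence each lies in a bounded component of the complement of $\Gamma$.

Let $S=U(r)/\Psi(r)$ and $w=|w_0(F)|$.
By (\ref{Eq:h}) and Lemma~\ref{Lem:Psi}, we have $|h_F|\le S$ on
$\Gamma$.
Write $h_F=h^++h^-$, where $h^+$ is entire and $h^-$ consists of the
terms of negative degree.
Lemma~\ref{Lem:w}(ii) gives $w_0(E)\le S$, and so $w_0(W)\le w+S$.
Applying Lemma~\ref{Lem:w}(i) to $W$ and to $E$, we find that
$|w_{-l}(F)|\le26^l(w+2S)$.
Therefore
\begin{equation}\label{Eq:hminus}
|h^-(z)|\le(w+2S)\sum_{l\ge1}5^{-l}=\frac{w+2S}{4}\qquad(|z|\ge130).
\end{equation}
It follows that $|h^+|\le S+(w+2S)/4$ on $\Gamma$.
By the maximum principle, the same bound holds at $0$ and at $z'$.

At $0$ it reads $w\le S+(w+2S)/4$, that is, $w\le2S$.
Consequently $|h^+(z')|\le2S$, and $|h^-(z')|\le S$ by
(\ref{Eq:hminus}).
Thus $|h_F(z')|\le3S$, which is the assertion by (\ref{Eq:h}).
\end{proof}

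\begin{proof}[Proof of Theorem~\ref{thm:asy}]
Suppose that, for some $\delta>389/1639$, there are arbitrarily long
self-dual codes with $d\ge\delta n$.
By Table~\ref{Table:num}, we can fix $y_1,y_2$ with $y_0<y_1<y_2$ and
$y_2^3\le0.0038$ such that
\begin{equation}\label{Eq:slopes}
y\psi'(y)<y\mu'(y)<\delta\qquad(y_0\le y\le y_2).
\end{equation}
Put $r_1=y_1^3$ and $r_2=y_2^3$.

The polynomial $G(y^3)$ is nonzero, has nonnegative coefficients, and is
divisible by $y^d$. Hence
\begin{equation}\label{Eq:G}
G(y'^3)\ge(y'/y)^{\delta n}G(y^3)\qquad(0<y<y').
\end{equation}
By (\ref{Eq:rates}), (\ref{Eq:slopes}) and (\ref{Eq:G}), the quotient of
$G(r_2)/M(r_2)$ by $G(r_1)/M(r_1)$ tends to infinity with $n$.
So for large $n$ there is an $i\in\{1,2\}$ for which $G(r_i)/M(r_i)$ lies
outside the interval $(1/2,2)$.
For this $i$,
\[
|F(r_i)|=|G(r_i)-M(r_i)|\ge\tfrac13U(r_i).
\]
The same three formulas, applied to $G$ and to $M$ separately, show that
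\[
U(r_i)\ge(1-o(1))\,e^{n(\mu(y_i)-\mu(y_0))}U(r).
\]
On the other hand, Proposition~\ref{Prop:Max} and (\ref{Eq:rates}) give
\[
|F(r_i)|\le e^{n(\psi(y_i)-\psi(y_0))+O(1)}U(r).
\]
By (\ref{Eq:slopes}), $\mu(y_i)-\mu(y_0)>\psi(y_i)-\psi(y_0)$ for both
values of $i$.
The last three displays are therefore incompatible for large $n$.
\end{proof}

The constants were chosen to make the inequalities easy to verify, and
we do not claim that $389/1639$ is the limit of the method.

\section{Near-extremal codes and self-orthogonal codes}
\label{Sec:Cor}

Theorem~\ref{thm:all} makes the result of Mallows, Odlyzko and
Sloane~\cite{MOS} explicit, with a threshold that is linear in the
distance from the bound (\ref{Eq:MS}).

\begin{cor}\label{Cor:Near}
Let $n=12m+4e$ with $e\in\{0,1,2\}$, and let $c\ge0$ be an integer.
If $m\ge28c+9e+33$, then every self-dual $[n,n/2,d]$ code has
$d\le3(m-c)$.
\end{cor}
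\begin{proof}
Let $j$ be the even one of $m-c$ and $m-c-1$.
Then $N-3j\le3c+e+3$, so
\[
9(N-3j)+5\le27c+9e+32\le m-c-1\le j .
\]
Thus $28j\ge9N+5$, and Theorem~\ref{thm:all} gives $d\le3j$.
\end{proof}

Han and Kim~\cite{HK} proved that there is no near-extremal self-dual
code of length $12m$ for $m\ge147$.
The case $c=1$, $e=0$ of Corollary~\ref{Cor:Near} extends this to all
$m\ge61$.

Finally, both bounds carry over to codes of any length and dimension
whose weights are divisible by $3$.
Over $\FF_3$ these are precisely the self-orthogonal codes.

\begin{cor}
Let $D$ be a self-orthogonal code of length $n\ge4$, and let $d^\perp$
be the minimum weight of $D^\perp$. Then
\[
d^\perp\le6\left\lceil\frac{9n+20}{224}\right\rceil+3,
\]
and $d^\perp<0.2374n$ if $n$ is sufficiently large.
\end{cor}
\begin{proof}
We may assume that $d^\perp>3$.
Choose $e\in\{0,1,2,3\}$ with $4\mid n-e$, and let $D_0$ be obtained by
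shortening $D$ at $e$ coordinates.
Then $D_0$ is self-orthogonal.
Its dual is obtained by puncturing $D^\perp$ at the same coordinates,
and so has minimum weight at least $d^\perp-e$.
By Witt's theorem, $D_0$ is contained in a self-dual code $C$ of length
$n-e$.
Since $C\subseteq D_0^\perp$, it remains to apply
Theorems~\ref{thm:all} and~\ref{thm:asy} to $C$.
\end{proof}

\end{document}
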